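\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\mso}{\ensuremath{\mathit{MS}_{0}}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\edge}[1]{\mathrel{\overset{#1}{\text{---}}}}

\title[The ``missing axiom'' in rank three]
{The ``missing axiom'' of matroid theory is already lost in rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Mayhew, Newman, and Whittle proved that the monadic second-order
language \mso\ can define neither the class of representable matroids,
nor the class of matroids representable over a given infinite field.
We give a short, self-contained proof of both theorems.
It uses a single family of point configurations on three lines, and so
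shows that the theorems remain true for simple matroids of rank three.
\end{abstract}

\maketitle

\section{Introduction}

Whitney \cite{Whi35} asked what distinguishes the matroids that come
from matrices.
One might hope to answer him by adding one more axiom to the definition
of a matroid.
Whether this can be done depends on the language in which the axiom is
to be written.
V\'{a}mos \cite{Vam78} ruled out such an axiom in a first-order language
for possibly infinite matroids.
For finite matroids, Mayhew, Newman, and Whittle first treated a language
with restricted quantification \cite{MNW14}, and then the monadic
second-order language \mso\ \cite{MNW18}.
In \mso\ one may quantify freely over subsets of the ground set, and ask
whether a subset is independent.

Call a class of matroids \emph{definable} if its members are exactly the
matroids that satisfy some fixed \mso\ sentence, and call a matroid
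\emph{representable} if it has a representation over some field.
The main results of \cite{MNW18} are the following.

\begin{theorem}
\label{allfields}
The class of representable matroids is not definable.
\end{theorem}

\begin{theorem}
\label{onefield}
For every infinite field $\K$, the class of $\K$-representable matroids
is not definable.
\end{theorem}

The original proof of Theorem~\ref{allfields} uses direct sums of
projective planes.
That of Theorem~\ref{onefield} is considerably harder.
Two gain-graphic matroids of large rank are glued along a line by a proper
amalgam.
One must then describe the dependent sets of the amalgam, prove that
certain amalgams are again gain-graphic, and follow the independence
predicate through the gluing by a case analysis.
We avoid all of these steps by working in a plane, where the dependent
sets can simply be listed.
This yields a stronger statement, which we have not seen elsewhere.

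\begin{theorem}
\label{main}
Let $\K$ be an infinite field, and let $\psi$ be an \mso\ sentence that
holds in every simple $\K$-representable matroid of rank three.
Then $\psi$ also holds in some simple matroid of rank three that is not
representable over any field.
\end{theorem}

A sentence defining the class in Theorem~\ref{onefield} would contradict
Theorem~\ref{main}.
So would a sentence defining the class in Theorem~\ref{allfields}, as we
see by taking $\K=\mathbb{Q}$.

Theorem~\ref{main} rests on two lemmas.
In Section~\ref{planes} we construct a simple rank-three matroid, $M(s,t)$,
for each pair of positive integers $s$ and $t$.
Apart from three lines that cover the ground set, its non-trivial lines
correspond to the edges of two disjoint cycles, of lengths $2s+2$ and $2t+2$.
The first lemma says that representability compares these lengths.

\begin{lemma}
\label{geometry}
Let $s$ and $t$ be positive integers.
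\begin{enumerate}[label=\textup{(\roman*)}]
\item $M(s,s)$ is representable over every infinite field.
\item If $M(s,t)$ is representable over some field, then $s=t$.
\end{enumerate}
\end{lemma}

The second lemma implies that no sentence can make this comparison.
A \emph{rectangle} is a set of the form $P\times Q$.

\begin{lemma}
\label{logic}
For every \mso\ sentence $\psi$, the set of pairs $(s,t)$ such that
$M(s,t)$ satisfies $\psi$ is a finite union of rectangles.
\end{lemma}

\begin{proof}[Proof of \textup{Theorem~\ref{main}}]
By Lemma~\ref{geometry}(i), $M(s,s)$ satisfies $\psi$ for every $s$.
Hence one of the finitely many rectangles given by Lemma~\ref{logic}
contains both $(s,s)$ and $(t,t)$, for some $s\ne t$.
Being a rectangle, it also contains $(s,t)$.
Thus $M(s,t)$ satisfies $\psi$, and by Lemma~\ref{geometry}(ii) it is not
representable over any field.
\end{proof}

Every characteristic has an infinite field, so we also recover the next
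result from \cite{MNW18}.

\begin{corollary}
If $c$ is zero or a prime, then the class of matroids that are
representable in characteristic $c$ is not definable.
\end{corollary}

Several ideas in the proof are borrowed.
The overall plan is that of \cite{MNW18}: divide a matroid into two parts
between which a sentence can pass only finitely much information, and
arrange that any representation forces an equation $\alpha^{s}=\alpha^{t}$.
Lemma~\ref{logic} is an instance of the composition method that goes back to
Feferman and Vaught \cite{FV59} (see \cite{Mak04}).
Funk, Matthews, and Mayhew \cite{FMM25} have generalised the logical lemmas
of \cite{MNW18} to a Myhill--Nerode theorem for hypergraphs, which they
apply to gain-graphic matroids.
Their theorem could serve in place of Lemma~\ref{logic}, but a direct proof
takes only a few paragraphs.
The use of rectangles above is the standard fooling-set argument for the
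equality function in communication complexity \cite{KN97}.
Finally, a cycle of collinear triples on three lines is the mechanism behind
the Reid geometries (see \cite{Gor88,GNW21}).
There the lines are concurrent, and the cycle performs repeated addition.
Our lines form a triangle, as in a rank-three Dowling geometry
\cite{Dow73}, so the cycles perform repeated multiplication.
What we contribute is the family $M(s,t)$, and the observation that it makes
both the geometry and the logic elementary.

Section~\ref{language} recalls the language \mso.
Section~\ref{planes} constructs $M(s,t)$ and proves Lemma~\ref{geometry},
and Section~\ref{rectangles} proves Lemma~\ref{logic}.
Our matroid terminology follows Oxley \cite{Oxl11}.

\section{Monadic second-order logic}
\label{language}

The variables of \mso\ stand for subsets of the ground set of a matroid.
There are three kinds of atomic formula:
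\[
X\subseteq X',\qquad \mathrm{Sing}(X),\qquad \mathrm{Ind}(X).
\]
They assert, respectively, that $X$ is contained in $X'$, that $X$ has
exactly one element, and that $X$ is independent.
All other formulas are built from these using $\neg$, $\land$, and
$\exists X$, with the usual meanings; the symbols $\lor$, $\to$, and
$\forall$ are abbreviations.
A \emph{sentence} is a formula without free variables.
Bound variables may be renamed without changing the meaning of a formula.

\section{Rank-three matroids}
\label{planes}

Let $s$ and $t$ be positive integers.
The ground set of $M(s,t)$ is the disjoint union of
\[
U_{s}=\{o,p,q,r,a_{0},\ldots,a_{s},b_{0},\ldots,b_{s}\}
\quad\text{and}\quad
V_{t}=\{c_{0},\ldots,c_{t},d_{0},\ldots,d_{t}\}.
\]
The three \emph{sides} are the sets
\begin{align*}
A&=\{o,a_{0},\ldots,a_{s},c_{0},\ldots,c_{t}\},\\
B&=\{o,b_{0},\ldots,b_{s},d_{0},\ldots,d_{t}\},\\
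C&=\{p,q,r\}.
\end{align*}
Now consider the following two cycles, whose edges are labelled by elements
of $C$.
In each, the labels alternate between $p$ and $q$, except that the last
label is $r$.
\begin{gather*}
a_{0}\edge{p}b_{0}\edge{q}a_{1}\edge{p}b_{1}\edge{q}\cdots
\edge{q}a_{s}\edge{p}b_{s}\edge{r}a_{0}\\
c_{0}\edge{p}d_{0}\edge{q}c_{1}\edge{p}d_{1}\edge{q}\cdots
\edge{q}c_{t}\edge{p}d_{t}\edge{r}c_{0}
\end{gather*}
A \emph{link} is a three-element set consisting of the two ends of an edge
and its label.
Thus the links of the first cycle are
\[
\{a_{i},b_{i},p\}\ \ (0\leq i\leq s),\qquad
\{a_{i},b_{i-1},q\}\ \ (1\leq i\leq s),\qquad
\{a_{0},b_{s},r\}.
\]
We declare a set to be independent in $M(s,t)$ if it has at most two
elements, or if it has three elements and is neither a link nor a subset of
a side.

Each link meets each side exactly once, and adjacent edges have different
labels.
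Hence any two of the sides and links have at most one element in common.
It follows that $M(s,t)$ is a simple rank-three matroid whose lines with at
least three points are precisely the sides and the links
\cite[Section~1.5]{Oxl11}.

We regard a representation of $M(s,t)$ as an embedding in a projective
plane, with homogeneous coordinates $(x,y,z)$.
The only computation we need is a form of Menelaus's Theorem:
\begin{equation}
\label{menelaus}
(x,0,1),\ (0,y,1),\ (\lambda,-1,0)\ \text{are collinear}
\quad\Longleftrightarrow\quad x=\lambda y.
\end{equation}
Indeed, the determinant of these three vectors is $x-\lambda y$.

\begin{proof}[Proof of \textup{Lemma~\ref{geometry}}]
(i) Let $\K$ be an infinite field.
As a non-zero polynomial has finitely many roots, there is a non-zero
$\alpha\in\K$ such that $\alpha^{j}\ne 1$ for $1\leq j\leq 4s+1$.
Set
\[
o=(0,0,1),\quad p=(1,-1,0),\quad q=(\alpha,-1,0),\quad r=(\alpha^{-s},-1,0),
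\]
and, for $0\leq i\leq s$, set
\begin{align*}
a_{i}&=(\alpha^{i},0,1),& c_{i}&=(\alpha^{2s+1+i},0,1),\\
b_{i}&=(0,\alpha^{i},1),& d_{i}&=(0,\alpha^{2s+1+i},1).
\end{align*}
These points are distinct, and those on the lines $y=0$, $x=0$, and $z=0$
are exactly the members of $A$, $B$, and $C$, respectively.
Any other line meets each side at most once.
So a collinear triple that is not contained in a side has the form
\[
(\alpha^{m},0,1),\quad (0,\alpha^{n},1),\quad (\alpha^{k},-1,0),
\]
where $m$ and $n$ lie in $[0,s]\cup[2s+1,3s+1]$, and $k\in\{0,1,-s\}$.
By \eqref{menelaus}, a triple of this form is collinear if and only if
$\alpha^{m-n-k}=1$.
Since $|m-n-k|\leq 4s+1$, this is equivalent to $m-n=k$.
As $|k|\leq s$, there is no solution with $m$ and $n$ in different
intervals.
The solutions within the first interval are exactly the links of the first
cycle, and those within the second are exactly the links of the second
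cycle.
Therefore we have represented $M(s,s)$.

(ii) Suppose that $M(s,t)$ is represented over a field $\F$.
The sides span three distinct lines, and every element other than $o$ is on
exactly one of them.
The lines spanned by $A$ and $B$ meet at $o$, which is not on the line
spanned by $C$.
Hence we can choose coordinates in which the three lines are $y=0$, $x=0$,
and $z=0$, respectively.
Then
\begin{gather*}
a_{i}=(x_{i},0,1),\qquad b_{i}=(0,y_{i},1),\\
p=(\lambda,-1,0),\qquad q=(\mu,-1,0),\qquad r=(\nu,-1,0),
\end{gather*}
for non-zero elements $x_{i},y_{i},\lambda,\mu,\nu$ of $\F$.
Let $\alpha=\mu/\lambda$.
Applying \eqref{menelaus} to the links of the first cycle gives
\[
\lambda y_{i}=x_{i}=\mu y_{i-1}\quad(1\leq i\leq s)
\qquad\text{and}\qquad
\lambda y_{0}=x_{0}=\nu y_{s}.
\]
Thus $y_{i}=\alpha^{i}y_{0}$ for $0\leq i\leq s$, and
$\alpha^{s}=\lambda/\nu$.
Moreover, $1,\alpha,\ldots,\alpha^{s}$ are distinct, because the points
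$b_{0},\ldots,b_{s}$ are.
The same argument, applied to the second cycle, shows that
$\alpha^{t}=\lambda/\nu$ and that $1,\alpha,\ldots,\alpha^{t}$ are distinct.
So $\alpha^{s}=\alpha^{t}$, while
$1,\alpha,\ldots,\alpha^{\max\{s,t\}}$ are distinct.
Hence $s=t$.
\end{proof}

\section{Proof of Lemma~\ref{logic}}
\label{rectangles}

We extend the lemma to formulas with free variables, so that we can use
induction.
Let $\mathcal{X}$ be a finite set of variables.
Define $\mathcal{L}_{\mathcal{X}}$ to be the set of pairs $(s,\sigma)$,
where $s$ is a positive integer and $\sigma$ assigns a subset of $U_{s}$ to
each variable in $\mathcal{X}$.
Similarly, $\mathcal{R}_{\mathcal{X}}$ is the set of pairs $(t,\tau)$,
where $\tau$ assigns subsets of $V_{t}$.
A member of $\mathcal{L}_{\mathcal{X}}\times\mathcal{R}_{\mathcal{X}}$ is
then the same thing as a matroid $M(s,t)$ together with a value,
$\sigma(X)\cup\tau(X)$, for each $X\in\mathcal{X}$.

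Call a subset of
$\mathcal{L}_{\mathcal{X}}\times\mathcal{R}_{\mathcal{X}}$ \emph{tame} if it
is a finite union of rectangles.
The intersection of two rectangles is a rectangle, and the complement of a
rectangle is a union of two rectangles.
Hence tame sets are closed under finite unions, finite intersections, and
complements.

\begin{lemma}
\label{tame}
Let $\varphi$ be an \mso\ formula whose free variables belong to
$\mathcal{X}$.
The members of $\mathcal{L}_{\mathcal{X}}\times\mathcal{R}_{\mathcal{X}}$
that satisfy $\varphi$ form a tame set.
\end{lemma}

\begin{proof}
We use induction on the length of $\varphi$, for all $\mathcal{X}$ at once.
The formula $X\subseteq X'$ holds if and only if
$\sigma(X)\subseteq\sigma(X')$ and $\tau(X)\subseteq\tau(X')$, so it defines
a rectangle.

For the other atomic formulas, write $Y=\sigma(X)$ and $Z=\tau(X)$.
Each of the following conditions defines a tame set.
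\begin{enumerate}[label=\textup{(\alph*)}]
\item \emph{$|Y\cup Z|=n$, where $n$ is fixed.}
This is the union of the rectangles given by $|Y|=i$ and $|Z|=n-i$, for
$0\leq i\leq n$.
\item \emph{$Y\cup Z$ is contained in a side.}
Containment in $A$ means that $Y\subseteq\{o,a_{0},\ldots,a_{s}\}$ and
$Z\subseteq\{c_{0},\ldots,c_{t}\}$.
This is a rectangle, and the same goes for $B$ and $C$.
\item \emph{$Y\cup Z$ is a link of the first cycle.}
This is the rectangle in which $Y$ is such a link and $Z=\emptyset$.
\item \emph{$Y\cup Z$ is a link of the second cycle.}
This is a union of three rectangles, one for each $e\in\{p,q,r\}$, in which
$Y=\{e\}$ and $Z$ is the set of ends of an edge of the second cycle with
label $e$.
\end{enumerate}
Now $\mathrm{Sing}(X)$ is an instance of (a).
By the definition of $M(s,t)$, the formula $\mathrm{Ind}(X)$ is a Boolean
combination of conditions (a)--(d).
This settles the atomic formulas.

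If $\varphi$ is a negation or a conjunction, we apply the closure properties
of tame sets.
Finally, let $\varphi$ be $\exists X\,\theta$, where by renaming we may
assume $X\notin\mathcal{X}$.
By induction, $\theta$ defines a tame subset of
$\mathcal{L}_{\mathcal{X}\cup\{X\}}\times
\mathcal{R}_{\mathcal{X}\cup\{X\}}$.
The set defined by $\varphi$ is its image under the map that forgets
$\sigma(X)$ and $\tau(X)$.
This map acts on the two factors separately, so it takes each rectangle onto
a rectangle.
The image is therefore tame.
\end{proof}

Lemma~\ref{logic} is the case $\mathcal{X}=\emptyset$, so the proofs of
Theorems~\ref{allfields}, \ref{onefield}, and~\ref{main} are complete.

We note that a condition $|Y\cup Z|\equiv i\pmod{n}$ defines a union of $n$
rectangles.
Therefore the same proof applies to counting monadic second-order logic, in
which such conditions are allowed as atomic formulas.

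\end{document}
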